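\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Ex{\mathbb E}
\def\Pr{\mathbb P}
\def\er{\mathbb R}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\Ent{\mathrm{Ent}}
\def\Id{\mathrm{Id}}
\def\tr{\mathrm{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Talagrand's transport inequality and convex conditioning for log-concave vectors
\thanks{Mathematics Subject Classification: 60E15 (52A23, 49Q22).}
\thanks{Key words and phrases: log-concave measures, transport inequalities, relative entropy,
concentration of measure, order statistics.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Talagrand's quadratic transport inequality holds, with a universal constant,
between any two isotropic log-concave distributions. As a consequence we find the optimal order of
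the distance by which conditioning on a convex set can move a log-concave vector.
\end{abstract}

\section{Introduction and notation}

In this paper a random vector $X$ in $\er^n$ is log-concave if it has a density $e^{-\Phi}$ with
$\Phi$ convex. It is isotropic if $\Ex X=0$ and $\Cov(X)=\Id$. For a centered $X$ and $p\geq 1$ let
$Z_p=Z_p(X)$ be the convex body with support function
$\theta\mapsto(\Ex|\langle\theta,X\rangle|^p)^{1/p}$, and let $\sigma_p=\max_{z\in Z_p}|z|$.
We write $W_q(X,Y)$ for the infimum of $(\Ex|X-Y|^q)^{1/q}$ over all couplings, and $H(Y|X)$ for the
relative entropy of the law of $Y$ with respect to that of $X$. The Poincar\'e constant $C_P(Y)$ is
the least constant in the inequality $\Var f(Y)\leq C_P(Y)\Ex|\nabla f(Y)|^2$.

Large deviations of a log-concave vector are expected to be governed by its one-dimensional
marginals. For upper bounds on norms this was shown by Paouris \cite{Pa} in the Euclidean case.
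Lata{\l}a \cite{La} obtained tail bounds for order statistics and $l_r$ norms, and Zhang \cite{Zh}
has recently compared weak and strong moments for every norm. The strongest form of the principle
is the conjecture of Lata{\l}a and Wojtaszczyk \cite{LW}: for symmetric log-concave $X$ and any
Borel set $A$,
\begin{equation}
\label{LW}
\Pr(X\in A+CZ_p)\geq \min\Big\{\frac12,\ e^p\,\Pr(X\in A)\Big\}\quad\mbox{ for }p\geq 2.
\end{equation}

Two consequences of \eqref{LW} are now theorems. One is the Kannan--Lov\'asz--Simonovits conjecture,
proved in \cite{BKL,BK} following work of Song and Zhang:
\begin{equation}
\label{KLS}
C_P(Y)\leq C\|\Cov(Y)\|\quad\mbox{ for every log-concave }Y.
\end{equation}
For isotropic log-concave $X$ this gives $W_1(X,Y)\leq Cp$ whenever $H(Y|X)\leq p$ and $p\geq1$.
The other is the logarithmic Sobolev inequality for subgaussian log-concave vectors \cite{OA}. For
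such $X$ it gives the inequality $W_2^2(X,Y)\leq CH(Y|X)$, which Talagrand \cite{Ta} had proved in
the Gaussian case. If this inequality is to hold for all $Y$, then $X$ has to be subgaussian.

We show that between log-concave vectors no assumption on tails is needed:
\[
W_2^2(X,Y)\leq CH(Y|X)\quad\mbox{ for all isotropic log-concave }X,Y.
\]
This is a case of our main result, Theorem \ref{main}, in which $Y$ only has to satisfy a Poincar\'e
inequality and have the same mean as $X$.

Our motivation is the key step of \cite{La}. It says that conditioning on a convex set makes only a
few coordinates large. We can now describe the whole conditioned vector. Let $Y$ be a centered
log-concave vector $X$ conditioned on a convex set of probability at least $e^{-p}$. Then
\[
W_1(X,Y)\leq C\sigma_p,
\]
and for every $X$ this order is attained by a half-space (Theorem \ref{W1}). If $X$ is isotropic, then
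on a subspace of codimension at most $Cp$ the distance is at most $C\sqrt p$, as it would be for a Gaussian
vector (Theorem \ref{structure}). It follows that \eqref{LW} holds for convex sets $A$, with
$Z_p+\sqrt pZ_2$ in place of $Z_p$.

We do not prove the full conjecture \eqref{LW}. Our method does not reach arbitrary Borel sets, and in
particular it does not give upper deviations of convex functions. For non-Euclidean norms we cannot
remove the term $\sqrt pZ_2$.

Section 2 reduces the transport inequality to Theorem \ref{decay}, an estimate along the heat flow.
Section 3 contains the applications to convex sets, norms and order statistics. Theorem \ref{decay} is
proved in Section 4.

Besides \eqref{KLS} we use two known facts about log-concave vectors $\xi$ in $\er^d$. The first is the
slicing theorem of Klartag and Lehec \cite{KL}, which bounds the differential entropy from below:
\begin{equation}
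\label{slicing}
\Ent(\xi)\geq \frac12\log\det\Cov(\xi)-Cd.
\end{equation}
The second is the third moment bound (see \cite{Le,BKL}; it also follows from \eqref{KLS}): for
isotropic $\xi$,
\begin{equation}
\label{third}
\big\|\Ex\langle\xi,u\rangle\,\xi\otimes\xi\big\|_{HS}\leq C|u|\quad\mbox{ for }u\in\er^d.
\end{equation}

The letters $c,C,C_1,s_0,\ldots$ stand for positive universal constants, and $c,C$ may change from line
to line. We write $|\cdot|$ for the Euclidean norm and $P_E$ for the orthogonal projection onto $E$. For
matrices $\|\cdot\|$ is the operator norm and inequalities refer to the positive semidefinite order.
For a random vector or matrix $u$, $\|u\|_{L^2}^2$ is the expected sum of squares of its entries.

\section{Transport estimates}

Let $X$ be a symmetric exponential variable with variance one and let $t$ be large. For $Y=X+t$, and
also for $Y=tX$, the entropy $H(Y|X)$ is of order $t$, while $W_2^2(X,Y)$ is of order $t^2$. So a
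quadratic transport inequality has to take into account the mean and the spread of $Y$.

For a general $Y$ the variance is too weak a measure of spread. Let $\eta$ be independent of $X$, take
the values $\pm t$ with probability $1/(2t^2)$ each, and vanish otherwise. Then $Y=X+\eta$ has mean zero
and variance two, so $W_2(X,Y)\geq\sqrt2-1$. However $H(Y|X)\leq \sqrt2/t$. The Poincar\'e constant
turns out to be sufficient.

\begin{thm}
\label{main}
Let $X$ be a log-concave vector in $\er^n$, and let $Y$ be any random vector with $C_P(Y)<\infty$ and
$\Ex Y=\Ex X$. Then
\[
W_2^2(X,Y)\leq C\big(\|\Cov(X)\|+C_P(Y)\big)H(Y|X).
\]
\end{thm}

Together with \eqref{KLS} this gives the first inequality of the next corollary. The second one, a
logarithmic Sobolev inequality, follows from the first by the HWI inequality of Otto and Villani
\cite{OV}.

\begin{cor}
\label{pairs}
Let $X$ and $Y$ be log-concave vectors with equal means and with covariance matrices at most $K\Id$.
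Then
\[
W_2^2(X,Y)\leq CKH(Y|X).
\]
If moreover $X$ and $Y$ have smooth positive densities $g_X$ and $g_Y$, then
\[
H(Y|X)\leq CK\,\Ex\Big|\nabla\log\frac{g_Y}{g_X}(Y)\Big|^2.
\]
\end{cor}

To prove Theorem \ref{main} we apply the heat flow to both vectors. After translating and scaling we
may assume that
\begin{equation}
\label{normal}
\Ex X=\Ex Y=0,\qquad \Cov(X)\leq\Id,\qquad C_P(Y)\leq1.
\end{equation}
In particular $Y$ has all moments and $\Cov(Y)\leq \Id$. Put $W=W_2(X,Y)$.

Let $G$ be an independent standard Gaussian vector. For $s>0$ let $X_s=X+\sqrt sG$ and $Y_s=Y+\sqrt sG$
have densities $e^{-V_s}$ and $g_s$. Define
\[
a(y)=\Ex(X|X_s=y),\qquad A(y)=\Cov(X|X_s=y),\qquad b(y)=\Ex(Y|Y_s=y),
\]
where the dependence on $s$ is suppressed. Differentiation of the Gaussian kernel gives
\[
\nabla V_s=\frac{y-a}{s},\qquad Da=\Pi:=\frac As,\qquad \nabla^2V_s=\frac{\Id-\Pi}{s}.
\]
By Pr\'ekopa's theorem $V_s$ is convex, so $0\leq\Pi\leq\Id$. We study the vector fields
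\[
w=\nabla\log g_s+\nabla V_s=\frac{b-a}{s},\qquad \bar w=w-\Ex w(Y_s).
\]
Unless stated otherwise, functions of $y$ inside expectations are evaluated at $Y_s$. Set
\[
h(s)=H(Y_s|X_s),\quad I(s)=\Ex|w|^2,\quad J(s)=\Ex|\bar w|^2,\quad \Gamma(s)=\Ex\|Dw\|_{HS}^2.
\]
The following lemma collects standard computations (compare \cite{OV,KO}). Because the means are
equal, we may use $J$ where $I$ usually appears.

\begin{lem}
\label{flow}
Under \eqref{normal} we have
\begin{gather}
\label{Jprime}
J'=-\Gamma-\frac2sJ+\frac2s\Ex\langle w,\Pi\bar w\rangle,\\
\label{Ibound}
\int_0^\infty I(s)\,ds\leq 2H(Y|X),\qquad I(s)\leq\frac4sh\Big(\frac s2\Big),\\
\label{hbound}
h(s)\leq\frac{W^2}{2s},\qquad h(s)\leq W\sqrt{J(s)},\\
\label{Wbound}
W\leq\frac12\int_0^\infty\sqrt{J(s)}\,ds.
\end{gather}
\end{lem}

\begin{proof}
Let ${\cal L}=\Delta+\langle\nabla\log g_s,\nabla\rangle$. Both densities solve the heat equation,
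which yields
\[
\Big(\partial_s+\frac12\Delta\Big)w={\cal L}w-\nabla^2V_s\,w.
\]
Also $\frac{d}{ds}\Ex\varphi=\Ex(\partial_s+\frac12\Delta)\varphi$ for functions $\varphi(s,y)$, and
$\Ex\langle w,{\cal L}w\rangle=-\Gamma$. Hence
\[
h'=-\frac12I,\qquad (\Ex w)'=-\Ex\nabla^2V_s\,w,\qquad I'=-\Gamma-2\Ex\langle\nabla^2V_s\,w,w\rangle.
\]
These calculations are justified since, locally uniformly in $s$, the derivatives of $V_s$ grow at most
polynomially, and those of $\log g_s$ are polynomials in conditional moments of $G$ given $Y_s$. As
$J=I-|\Ex w|^2$, we get $J'=-\Gamma-2\Ex\langle\nabla^2V_s\,w,\bar w\rangle$, which is \eqref{Jprime}.
The bounds \eqref{Ibound} hold because $0\leq h\leq H(Y|X)$ and $I$ is nonincreasing.

The first bound in \eqref{hbound} follows from the joint convexity of relative entropy, since
$H(y+\sqrt sG\,|\,x+\sqrt sG)=|x-y|^2/(2s)$. Now let $(\xi,\eta)$ be a $W_2$-optimal coupling of
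$X_s$ and $Y_s$, and put $W(s)=W_2(X_s,Y_s)\leq W$. Since $\Ex(\eta-\xi)=0$,
\[
\Ex\langle w(\eta),\eta-\xi\rangle=\Ex\langle\bar w(\eta),\eta-\xi\rangle\leq W(s)\sqrt{J(s)}.
\]
By the displacement convexity of entropy relative to a log-concave measure \cite{OV,CE}, the left-hand
side is at least $h(s)$. This proves the second bound in \eqref{hbound}.

The laws of $X_s$ and $Y_s$ solve continuity equations with velocities $\frac12\nabla V_s$ and
$\frac12(\nabla V_s-w)$. By the formula for the derivative of the Wasserstein distance
\cite[Theorem 23.9]{Vi}, for almost every $s$,
\[
\frac{d}{ds}W(s)^2=\Ex\langle\nabla V_s(\eta)-\nabla V_s(\xi)-w(\eta),\eta-\xi\rangle
\geq-W(s)\sqrt{J(s)}.
\]
The function $W(s)$ is locally absolutely continuous and tends to $W$ as $s\to0$. To get
\eqref{Wbound} it remains to check that it vanishes at infinity. The Gaussian transport and logarithmic
Sobolev inequalities give $W_2^2(Y_s,\sqrt sG)\leq\Ex|b(Y_s)|^2$. This tends to zero, because $Y$ is
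centered and $Y_s$ becomes independent of $Y$ in total variation. The same applies to $X$.
\end{proof}

By \eqref{Ibound} and \eqref{hbound} we have $J(s)\leq4W^2/s^2$. This just fails to make the integral in
\eqref{Wbound} converge at infinity. The main work goes into the following improvement.

\begin{thm}
\label{decay}
If $X$ is log-concave and \eqref{normal} holds, then
\[
\sqrt{J(s)}\leq\frac{CW}{s\log^{9/8}s}\quad\mbox{ for }s\geq s_0.
\]
\end{thm}

The proof is given in Section 4. It rests on two observations about the last term in \eqref{Jprime}.
First, $\log(\Id+A)$ varies slowly, so on smooth vector fields it acts almost like its mean. Second,
this mean has few large eigenvalues, because each of them costs a lot of entropy.

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{normal}. By Theorem \ref{decay} there is a universal $s_1$ such that
$\int_{s_1}^\infty\sqrt J\,ds\leq W$. By \eqref{Wbound}, \eqref{Ibound} and the Cauchy--Schwarz
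inequality,
\[
W\leq\frac12\sqrt{2s_1H(Y|X)}+\frac12W.
\]
Since $W$ is finite, $W^2\leq2s_1H(Y|X)$.
\end{proof}

\section{Convex sets, norms and order statistics}

We now drop all assumptions on the mean and covariance of a log-concave vector $Y$. The case to keep in
mind is $X$ conditioned on a convex set $K$, for which $H(Y|X)=-\log\Pr(X\in K)$. We need two
elementary lemmas. The first one will be used again in Section 4.

\begin{lem}
\label{entropy}
Let $\xi$ be log-concave in $\er^d$ with $\Cov(\xi)\leq2\Id$, and let $\eta$ have a density and a finite
second moment. Then
\[
\Ent(\eta)\leq Cd+2d\log(1/\lambda)+2\lambda H(\eta|\xi)\quad\mbox{ for }0<\lambda\leq1/2.
\]
\end{lem}

\begin{proof}
We may assume that $H(\eta|\xi)$ and $\Ent(\eta)$ are finite. Let $e^{-\Phi}$ be the density of $\xi$.
After a translation, $\Phi$ attains its minimum $\Phi_0$ at the origin, and $\Phi_0\leq\Ent(\xi)\leq Cd$.
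Convexity gives $\Phi(\lambda x)-\Phi_0\leq\lambda(\Phi(x)-\Phi_0)$, so
$\int e^{-\lambda(\Phi-\Phi_0)}\leq\lambda^{-d}e^{\Phi_0}$. By the Gibbs inequality,
\[
\Ent(\eta)\leq\lambda\big(\Ex\Phi(\eta)-\Phi_0\big)+\Phi_0+d\log(1/\lambda).
\]
Substituting $\Ex\Phi(\eta)=H(\eta|\xi)+\Ent(\eta)$ we get
\[
(1-\lambda)(\Ent(\eta)-\Phi_0)\leq\lambda H(\eta|\xi)+d\log(1/\lambda).\qedhere
\]
\end{proof}

\begin{lem}
\label{means}
Let $X$ be centered and log-concave, let $p\geq1$, and let $P$ be an orthogonal projection of rank at most
$2p$. Then $\Ex|PX|^2\leq C\sigma_p^2$, and for any $Y$ with $H(Y|X)<\infty$,
\[
\|\Ex Y\|_{Z_p}\leq C\Big(1+\frac{H(Y|X)}p\Big),\qquad
\Ex|PY|\leq C\sigma_p\Big(1+\frac{H(Y|X)}p\Big).
\]
\end{lem}

\begin{proof}
Borell's lemma implies
\begin{equation}
\label{borell}
Z_q\subset C\frac qpZ_p\quad\mbox{ for }q\geq p\geq1.
\end{equation}
So if $\Ex|\langle\theta,X\rangle|^p\leq1$, then $\Pr(|\langle\theta,X\rangle|\geq Ct)\leq e^{-tp}$ for
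$t\geq1$, and hence $\Ex e^{cp|\langle\theta,X\rangle|}\leq e^p$. Using a $1/2$-net of the unit sphere
in the range of $P$ we also get $\Ex e^{cp|PX|/\sigma_p}\leq e^{Cp}$. This bounds $\Ex|PX|^2$. The other
two claims follow from the inequality $\Ex\varphi(Y)\leq H(Y|X)+\log\Ex e^{\varphi(X)}$.
\end{proof}

\begin{thm}
\label{structure}
Let $X$ and $Y$ be log-concave vectors with $\Ex X=0$ and $H(Y|X)\leq p$, where $p\geq1$.

{\rm (i)} If $X$ is isotropic, then there is a subspace $E$ of codimension at most $Cp$ such that
\[
W_2(P_EX,P_EY)\leq C\sqrt p.
\]

{\rm (ii)} The vectors $X$ and $Y$ can be defined on one probability space in such a way that
\[
Y=X+U+V,\qquad \Ex\|U\|_{Z_p}\leq C,\qquad \Ex\|V\|_{Z_2}^2\leq Cp.
\]
\end{thm}

\begin{proof}
Part (ii) is invariant under linear maps, so we assume throughout that $X$ is isotropic. Let
$\lambda_1\geq\ldots\geq\lambda_n$ be the eigenvalues of $\Cov(Y)$, and let $F_d$ be the span of the
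first $d$ eigenvectors. Apply \eqref{slicing} to $P_{F_d}Y$, and Lemma \ref{entropy} with $\lambda=1/2$
to $P_{F_d}X$ and $P_{F_d}Y$. This gives, with some $C_1\geq1$,
\[
\sum_{i\leq d}\log\lambda_i\leq2p+C_1d.
\]
Take $d=\#\{i\colon\log\lambda_i\geq2C_1\}$. Then
\begin{equation}
\label{eigen}
\sum_{i\leq d}\log\lambda_i\leq4p\quad\mbox{ and }\quad d\leq2p.
\end{equation}
Let $E$ be the orthogonal complement of $F_d+\er\,\Ex Y$. The vectors $P_EX$ and $P_EY$ are centered and
log-concave, their covariance matrices are at most $C\Id$, and $H(P_EY|P_EX)\leq p$. So (i) follows
from Corollary \ref{pairs}.

To prove (ii), extend the optimal coupling of $P_EX$ and $P_EY$ to a coupling of $X$ and $Y$. We treat
the remaining directions by conditioning on a noisy observation, as in \cite{El2}. Let $Q=\Id-P_E$ and
let $G'$ be an independent standard Gaussian vector in $E^\perp$. Put
\[
T=Q(Y-X)+G',\qquad U=\Ex(Y-X|T),\qquad V=Y-X-U.
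\]
Conditional expectation minimizes the mean square error, so
\[
\Ex|V|^2=\Ex|P_EV|^2+\Ex|QV|^2\leq\Ex|P_E(Y-X)|^2+\Ex|G'|^2\leq Cp.
\]
On $E^\perp$ we have $\Cov(T)\leq3\Id+2Q\Cov(Y)Q$. By eigenvalue interlacing and \eqref{eigen}, the mutual
information between $(X,Y)$ and $T$ is
\[
\Ent(T)-\Ent(G')\leq\frac12\log\det\Cov(T)\leq\frac12\sum_{i\leq\dim E^\perp}\log(3+2\lambda_i)\leq Cp.
\]
By the chain rule, the conditional laws of $X$ and of $Y$ given $T$ therefore have average relative
entropy at most $Cp$ with respect to the law of $X$. Lemma \ref{means}, applied conditionally on $T$,
gives $\Ex\|U\|_{Z_p}\leq C$.
\end{proof}

For the Euclidean distance the contribution of $V$ can be absorbed, whatever the covariance of $X$ is.

\begin{thm}
\label{W1}
Let $X$ and $Y$ be log-concave vectors with $\Ex X=0$ and $H(Y|X)\leq p$, where $p\geq1$. Then
\[
W_1(X,Y)\leq C\sigma_p.
\]
\end{thm}

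\begin{proof}
Let $P$ project onto the span of the top $\min\{\lceil p\rceil,n\}$ eigenvectors of $\Cov(X)$. By Lemma
\ref{means} the corresponding eigenvalues add up to at most $C\sigma_p^2$. So each of the other
eigenvalues is at most $C\sigma_p^2/p$, which means that
\[
|(\Id-P)v|\leq C\sigma_pp^{-1/2}\|v\|_{Z_2}\quad\mbox{ for }v\in\er^n.
\]
For the coupling from Theorem \ref{structure} we get, again by Lemma \ref{means},
\[
\Ex|X-Y|\leq\Ex|PX|+\Ex|PY|+\Ex|U|+\Ex|(\Id-P)V|\leq C\sigma_p.\qedhere
\]
\end{proof}

\noindent
{\bf Example 1.}
Theorem \ref{W1} is optimal for every $X$. Let $p\geq C_2$ and $q=p/C_2$ with $C_2$ large. By
\eqref{borell} and the Paley--Zygmund inequality there is a unit vector $\theta$ such that
$\Pr(\langle\theta,X\rangle\geq\sigma_q/2)\geq e^{-p}$. Conditioning on this half-space moves the mean by
at least $\sigma_q/2\geq c\sigma_p$. For $1\leq p\leq C_2$ take $\theta$ of maximal variance and the
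half-space $\{\langle\theta,x\rangle\geq0\}$, which has probability at least $1/e$ by Gr\"unbaum's
inequality.

\medskip

\noindent
{\bf Example 2.}
Let $X$ be isotropic and log-concave, and let $Y$ be $X$ conditioned on a convex set of probability at
least $e^{-p}$. Denote by $x_1^*\geq\ldots\geq x_n^*$ the numbers $|x_i|$ arranged in decreasing order.
The map $x\mapsto x^*$ is $1$-Lipschitz, so Theorem \ref{W1} gives
\[
\sum_{i=1}^nW_1^2(X_i,Y_i)\leq C\sigma_p^2\quad\mbox{ and }\quad
\sum_{k=1}^nW_1^2(X_k^*,Y_k^*)\leq C\sigma_p^2.
\]
Thus for every $t>0$ at most $C\sigma_p^2/t^2$ coordinates, or order statistics, have their law moved by
more than $t$. Since $\sigma_p\leq Cp$, this contains the bound
$\#\{i\colon\Ex Y_i^2\geq t^2\}\leq Cp^2/t^2$ for $t\geq C$, on which \cite{La} is based.

\medskip

We now return to \eqref{LW}. For a norm $N$ on $\er^n$ let $\sigma_p(N)=\max_{z\in Z_p}N(z)$ be the weak
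$p$-th moment of $X$.

\begin{thm}
\label{convex}
Let $X$ be a centered log-concave vector and $p\geq1$. For every convex set $K$,
\begin{equation}
\label{LWconvex}
\Pr\big(X\in K+C(Z_p+\sqrt pZ_2)\big)\geq\min\Big\{\frac12,\ e^p\,\Pr(X\in K)\Big\}.
\end{equation}
If $f$ is convex and $1$-Lipschitz with respect to a norm $N$, then
\begin{equation}
\label{lowerN}
\Pr\Big(f(X)\leq\Ex f(X)-C\big(\sigma_p(N)+\sqrt p\,\sigma_2(N)\big)\Big)\leq e^{-p}.
\end{equation}
If $f$ is convex and $1$-Lipschitz with respect to the Euclidean norm, then
\begin{equation}
\label{lowerE}
\Pr\big(f(X)\leq\Ex f(X)-C\sigma_p\big)\leq e^{-p}.
\end{equation}
\end{thm}

\begin{proof}
Put $B_p=Z_p+\sqrt pZ_2$. We may assume that $\Pr(X\in K)=e^{-q}>0$. Let $Y$ be $X$ conditioned on $K$.
Theorem \ref{structure}(ii) and Markov's inequality give
\[
\Pr(X\in K+CB_r)\geq\frac12\quad\mbox{ for }r\geq\max\{q,1\}.
\]
If $q\leq2p$, then \eqref{LWconvex} follows by taking $r=2p$ and using \eqref{borell}. If $q>2p$, we
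get $\Pr(X\in K+C(q/p)B_p)\geq1/2$. The function $t\mapsto\Pr(X\in K+tB_p)$ is log-concave, so with
$\tau=2p/q$,
\[
\Pr(X\in K+2CB_p)\geq2^{-\tau}e^{-(1-\tau)q}\geq e^{p-q}.
\]

Next suppose that the convex set $K=\{f\leq\Ex f(X)-t\}$ has probability at least $e^{-p}$. Then
$t\leq\Ex f(X)-\Ex f(Y)\leq\Ex N(X-Y)$ for every coupling. Theorem \ref{structure}(ii) now gives
\eqref{lowerN}, and Theorem \ref{W1} gives \eqref{lowerE}.
\end{proof}

For instance, if $X$ is isotropic and $2\leq r\leq\infty$, then with probability at least $1-e^{-p}$,
\[
\|X\|_r\geq\Ex\|X\|_r-C\big(\sigma_p(\|\cdot\|_r)+\sqrt p\big),
\]
where $C$ does not depend on $r$. The term $\sqrt pZ_2$ in \eqref{LWconvex} may be dropped whenever
$Z_p\supset c\sqrt pZ_2$. This is the case for the sum of any isotropic log-concave vector and an
independent standard Gaussian vector.

\section{Proof of Theorem \ref{decay}}

We keep the notation of Section 2 and assume \eqref{normal}. Throughout, $s\geq s_0$ with $s_0$
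sufficiently large, and
\[
\delta=\delta(s)=\log^{-3/4}s.
\]
Since $C_P(Y_s)\leq s+1$, we have
\begin{equation}
\label{poinc}
J\leq(s+1)\Gamma.
\end{equation}
This use of the Poincar\'e inequality along the heat flow is known when $X$ is Gaussian, see
\cite{BN,FIL}. For a general $X$ the new difficulty is the term with $\Pi$ in \eqref{Jprime}. The matrix
$\Pi$ need not be small in the operator norm. For independent exponential coordinates it typically has
eigenvalues close to one, once $n$ is large compared with $s$. We show that it is nevertheless small on
the field $\bar w$.

\begin{prop}
\label{key}
For $s\geq s_0$,
\[
\|\Pi\bar w\|_{L^2}\leq C\delta\sqrt{s\Gamma(s)}+C\delta^2\sqrt{h(s)/s}.
\]
\end{prop}

We will replace $\Pi$ by the matrix
\[
L(y)=\frac{\log(\Id+A(y))}{\log(1+s)},
\]
and we write $\bar L=\Ex L(Y_s)$. The matrices $L$ and $\Pi$ commute. Since $0\leq A\leq s\Id$, the
concavity of the logarithm gives $0\leq\Pi\leq L\leq\Id$. Hence $|\Pi u|\leq|Lu|$ for every vector $u$.

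The proof of Proposition \ref{key} uses three lemmas. In the first one the variation of the conditional
covariance is controlled by third moments, as in Eldan's stochastic localization \cite{El}.

\begin{lem}
\label{slow}
At every point of $\er^n$,
\[
\sum_{i=1}^n(\partial_iL)^2\leq\frac{C}{s\log^2s}\Id.
\]
\end{lem}

\begin{proof}
Fix $y$. Given $X_s=y$, the vector $\xi=A^{-1/2}(X-a)$ is isotropic and log-concave. Let
$\kappa_j=\Ex\,\xi_j\,\xi\otimes\xi$. The third moment tensor is symmetric, so \eqref{third} says that
$\sum_j|\kappa_ju|^2\leq C|u|^2$. Differentiating the conditional covariance we obtain
\[
\partial_iA=A^{1/2}K_iA^{1/2},\quad\mbox{ where }\quad K_i=\frac1s\sum_j(A^{1/2})_{ij}\kappa_j.
\]
As $\|A\|\leq s$, we have $\sum_i|K_iu|^2\leq C|u|^2/s$. The integral formula for the derivative of the
logarithm gives
\[
\partial_i\log(\Id+A)=\int_1^\infty R_tK_iR_t\,dt,\qquad R_t=A^{1/2}(A+t\Id)^{-1},
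\]
and $\int_1^\infty R_t^2\,dt\leq\Id$. So for any vectors $u,v_1,\ldots,v_n$,
\begin{align*}
\sum_i\langle v_i,\partial_i\log(\Id+A)u\rangle
&\leq\Big(\int_1^\infty\sum_i|R_tv_i|^2dt\Big)^{1/2}\Big(\int_1^\infty\sum_i|K_iR_tu|^2dt\Big)^{1/2}\\
&\leq\frac C{\sqrt s}|u|\Big(\sum_i|v_i|^2\Big)^{1/2}.\qedhere
\end{align*}
\end{proof}

The second lemma concerns only the Gaussian measure.

\begin{lem}
\label{mult}
Let $S$ be a smooth function on $\er^n$ with values in symmetric $n\times n$ matrices. Suppose that
$\Ex S(G)=0$, $\|S\|\leq1$ and $\sum_i(\partial_iS)^2\leq\varepsilon^2\Id$. Then for every smooth
$u\colon\er^n\to\er^n$,
\[
\Ex|S(G)u(G)|^2\leq C\varepsilon^{3/2}\big(\Ex|u(G)|^2+\Ex\|Du(G)\|_{HS}^2\big).
\]
\end{lem}

\begin{proof}
In this proof all functions are evaluated at $G$. Let $(O_t)$ be the Ornstein--Uhlenbeck semigroup and
let $T_i=\int_0^\infty e^{-t}O_t\partial_iS\,dt$. These matrices are symmetric, and
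$\sum_iT_i^2\leq\varepsilon^2\Id$ by Jensen's inequality. The Gaussian covariance identity states that
$\Ex\,\varphi S=\sum_i\Ex\,\partial_i\varphi\,T_i$ for scalar functions $\varphi$. Applying it to products
of coordinates of two vector fields $u$ and $v$, we get
\begin{align}
\notag
\Ex\langle u,Sv\rangle&=\sum_i\Ex\big(\langle\partial_iu,T_iv\rangle+\langle T_iu,\partial_iv\rangle\big)\\
\label{form}
&\leq\varepsilon\big(\|Du\|_{L^2}\|v\|_{L^2}+\|u\|_{L^2}\|Dv\|_{L^2}\big).
\end{align}

Let $\alpha_k\leq1$ be the best constant in the inequality $\|Su\|_{L^2}\leq\alpha_k\|u\|_{L^2}$ for
polynomial fields $u$ of degree at most $k$. Take such a $u$ with $\|u\|_{L^2}=1$ and put $v=Su$. Then
$\|Du\|_{L^2}\leq\sqrt k$. Each $\partial_iu$ is again a polynomial of degree at most $k$, so
$\|Dv\|_{L^2}\leq\varepsilon+\alpha_k\sqrt k$. Thus \eqref{form} gives
$\alpha_k^2\leq2\varepsilon\sqrt k\,\alpha_k+\varepsilon^2$, and therefore
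\[
\alpha_k\leq\min\{1,2\varepsilon\sqrt{k+1}\}\leq\big(2\varepsilon\sqrt{k+1}\big)^{3/4}.
\]

For a general $u$ we may assume that $M^2=\|u\|_{L^2}^2+\|Du\|_{L^2}^2$ is finite. Let $u_j$ be the part
of the Hermite expansion of $u$ with degrees $k$ such that $2^j\leq k+1<2^{j+1}$. Then
$\|u_j\|_{L^2}\leq2^{-j/2}M$, so
\[
\|Su\|_{L^2}\leq C\varepsilon^{3/4}M\sum_{j\geq0}2^{3j/8-j/2}\leq C\varepsilon^{3/4}M.\qedhere
\]
\end{proof}

The third lemma counts the large eigenvalues of $\bar L$.

\begin{lem}
\label{count}
For $s\geq s_0$ the matrix $\bar L$ has at most $\delta^4h(s)$ eigenvalues greater than $\delta$.
\end{lem}

\begin{proof}
Let $F$ be the span of the corresponding eigenvectors, and suppose that $d=\dim F\geq1$. Given $Y_s=y$,
draw $X'$ from the conditional law of $X$ given $X_s=y$. With an independent standard Gaussian vector $G'$
put
\[
\eta=P_F(X'+G'),\qquad\xi=P_F(X+G').
\]
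The laws of $\eta$ and $\xi$ are the images of the laws of $Y_s$ and $X_s$ under the same Markov kernel.
Hence $H(\eta|\xi)\leq h(s)$, and Lemma \ref{entropy} with $\lambda=\delta^4$ gives
\[
\Ent(\eta)\leq Cd+8d\log(1/\delta)+2\delta^4h(s).
\]

Conditionally on $Y_s$, the vector $\eta$ is log-concave, with covariance $\Id+P_FAP_F$ on $F$. Jensen's
inequality, applied in an orthonormal eigenbasis of this operator, shows that
\[
\log\det(\Id+P_FAP_F)\geq\tr\big(P_F\log(\Id+A)\big).
\]
Conditioning does not increase entropy, so by \eqref{slicing},
\[
\Ent(\eta)\geq\frac12\log(1+s)\,\tr(P_F\bar L)-Cd\geq\frac12d\,\delta^{-1/3}-Cd.
\]
For $s_0$ large we have $\frac12\delta^{-1/3}-2C-8\log(1/\delta)\geq2$, and the two estimates yield
$d\leq\delta^4h(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\tilde L(y)=\Ex L(y+\sqrt sG)$. Since $|\Pi\bar w|\leq|L\bar w|$, it is enough to estimate the
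action on $\bar w=\bar w(Y_s)$ of each term of the decomposition
\[
L(Y_s)=\big(L(Y_s)-\tilde L(Y)\big)+\big(\tilde L(Y)-\bar L\big)+\bar L.
\]

For the first term fix $Y$, and put $S(z)=L(Y+\sqrt sz)-\tilde L(Y)$ and $u(z)=\bar w(Y+\sqrt sz)$. By
Lemma \ref{slow} we may apply Lemma \ref{mult} with $\varepsilon=C/\log s$. Averaging over $Y$ and using
\eqref{poinc}, we get
\[
\|(L(Y_s)-\tilde L(Y))\bar w\|_{L^2}^2\leq C\delta^2(J+s\Gamma)\leq C\delta^2s\Gamma.
\]

For the second term put $R=\tilde L-\bar L$. Then $\|R\|\leq1$ and $\Ex R(Y)=0$. By Lemma \ref{slow} and
Jensen's inequality, $\sum_i(\partial_iR)^2\leq(C/s)\Id$. The Poincar\'e inequality for $Y$, applied to
$R(y)v$ with a fixed vector $v$, gives $\Ex R(Y)^2\leq(C/s)\Id$. Now fix $G$ and let
$\zeta(y)=R(y)\bar w(y+\sqrt sG)$. By the Cauchy--Schwarz inequality,
\[
|\Ex_Y\zeta(Y)|^2\leq\frac Cs\Ex_Y|\bar w|^2.
\]
By the Poincar\'e inequality once more,
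\[
\Ex_Y|\zeta(Y)-\Ex_Y\zeta(Y)|^2\leq\frac Cs\Ex_Y|\bar w|^2+2\Ex_Y\|Dw\|_{HS}^2.
\]
Adding these bounds and averaging over $G$, we obtain
\[
\|R(Y)\bar w\|_{L^2}^2\leq\frac CsJ+2\Gamma\leq C\Gamma\leq C\delta^2s\Gamma.
\]

For the third term recall that $w=(b-a)/s$. We have $\Cov(b(Y_s))\leq\Cov(Y)\leq\Id$. The map $a$ is
$1$-Lipschitz, so $\Cov(a(Y_s))\leq(s+1)\Id$. Therefore $\Ex\langle v,\bar w\rangle^2\leq4/s$ for every
unit vector $v$. We expand $\bar w$ in an eigenbasis of $\bar L$ and use $0\leq\bar L\leq\Id$, Lemma
\ref{count} and \eqref{poinc}. This gives
\[
\|\bar L\bar w\|_{L^2}^2\leq\delta^2J+\frac4s\delta^4h(s)\leq C\delta^2s\Gamma+\frac4s\delta^4h(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
By Proposition \ref{key}, \eqref{Ibound} and the monotonicity of $h$,
\[
\frac2s\Ex\langle w,\Pi\bar w\rangle
\leq\frac Cs\sqrt I\Big(\delta\sqrt{s\Gamma}+\delta^2\sqrt{h(s)/s}\Big)
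\leq\frac14\Gamma+\frac{C\delta^2}{s^2}h\Big(\frac s2\Big).
\]
By \eqref{poinc} we have $\frac34\Gamma\geq J/(2s)$. So \eqref{Jprime} gives
\begin{equation}
\label{ode}
\big(s^{5/2}J(s)\big)'\leq Cs^{1/2}\delta(s)^2h\Big(\frac s2\Big)\quad\mbox{ for }s\geq s_0.
\end{equation}
Moreover $J(s_0)\leq4W^2/s_0^2$, and
\[
\int_{s_0}^st^{-1/2}\delta(t)^k\,dt\leq Cs^{1/2}\delta(s)^k\quad\mbox{ for }k=2,3.
\]

We integrate \eqref{ode} twice. First we use the bound $h(s/2)\leq W^2/s$ from \eqref{hbound}, and get
\[
J(s)\leq\frac{CW^2\delta(s)^2}{s^2}\quad\mbox{ for }s\geq s_0.
\]
The second bound in \eqref{hbound} now gives $h(s)\leq CW^2\delta(s)/s$ for $s\geq s_0$. Together with the
first bound on $[s_0/2,s_0]$, this shows that $h(s/2)\leq CW^2\delta(s)/s$ for all $s\geq s_0$. We insert
this in \eqref{ode} and integrate again:
\[
J(s)\leq\frac{CW^2\delta(s)^3}{s^2}=\frac{CW^2}{s^2\log^{9/4}s}.\qedhere
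\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan, \emph{A dimension-free bound on the Poincar\'e
constant of isotropic log-concave measures}, arXiv:2610.07728.

\bibitem{BN} K.~Ball and V.~H.~Nguyen, \emph{Entropy jumps for isotropic log-concave random vectors and
spectral gap}, Studia Math. 213 (2012), 81--96.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem{CE} D.~Cordero-Erausquin, \emph{Some applications of mass transport to Gaussian-type
inequalities}, Arch. Ration. Mech. Anal. 161 (2002), 257--269.

\bibitem{El} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization
scheme}, Geom. Funct. Anal. 23 (2013), 532--569.

\bibitem{El2} R.~Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with
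applications to mean-field approximation}, Probab. Theory Related Fields 176 (2020), 737--755.

\bibitem{FIL} M.~Fathi, E.~Indrei and M.~Ledoux, \emph{Quantitative logarithmic Sobolev inequalities and
stability estimates}, Discrete Contin. Dyn. Syst. 36 (2016), 6835--6853.

\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using
Guan's bound}, Geom. Funct. Anal. 35 (2025).

\bibitem{KO} B.~Klartag and O.~Ordentlich, \emph{The strong data processing inequality under the heat
flow}, IEEE Trans. Inform. Theory 71 (2025).

\bibitem{La} R.~Lata{\l}a, \emph{Order statistics and concentration of $l_r$ norms for log-concave
vectors}, J. Funct. Anal. 261 (2011), 681--696.

\bibitem{LW} R.~Lata{\l}a and J.~O.~Wojtaszczyk, \emph{On the infimum convolution inequality}, Studia
Math. 189 (2008), 147--187.

\bibitem{Le} B.~Letwin, \emph{The KLS constant is $O(\log^{1/4}n)$}, arXiv:2607.24164.

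\bibitem{OA} OpenAI, \emph{A dimension-free logarithmic Sobolev inequality for subgaussian log-concave
measures}, preprint, 2026, github.com/openai/math.

\bibitem{OV} F.~Otto and C.~Villani, \emph{Generalization of an inequality by Talagrand and links with the
logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000), 361--400.

\bibitem{Pa} G.~Paouris, \emph{Concentration of mass on convex bodies}, Geom. Funct. Anal. 16 (2006),
1021--1049.

\bibitem{Ta} M.~Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom.
Funct. Anal. 6 (1996), 587--600.

\bibitem{Vi} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, Berlin, 2009.

\bibitem{Zh} H.~Zhang, \emph{Weak and strong moments of log-concave measures}, arXiv:2611.18867.

\end{th�ebibliography}

\end{document}
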